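\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.75]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}
\newtheorem*{TheA}{Theorem A}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Kor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Bei}[Lem]{Example}
\newtheorem{Bem}[Lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A necessary and sufficient condition for the uniform reduction principle under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classes of functions for which the empirical process of a long-range dependent sequence obeys the limit theorem of Dehling and Taqqu. The theorem holds if and only if the expected supremum of the empirical process of an \emph{independent} sample is of smaller order than the long-memory normalization. We prove this for subordinated Gaussian processes of any Hermite rank whose underlying spectral measure is not purely singular and, for bounded classes, for linear processes with a smooth innovation density. The spectral condition cannot be dropped.

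In the Gaussian case the criterion follows from a two-sided inequality, valid for every class and every sample size: after finitely many Hermite terms are removed, the empirical process has the same size as under independence. This remainder satisfies the uniform central limit theorem exactly for the Donsker classes. As an application we obtain the limits of function-indexed change-point statistics under local alternatives.
\end{abstract}

\section{Introduction}

Much of nonparametric inference for long-range dependent data rests on one property of the empirical process. Dehling and Taqqu (1989) showed that for a subordinated Gaussian sequence $G(X_i)$ the sequential empirical distribution function can be replaced, uniformly in both arguments, by the first term of its Hermite expansion. Ho and Hsing (1996), Giraitis et al.\ (1996) and Wu (2003) proved counterparts for linear processes. This \emph{uniform reduction principle} underlies the Wilcoxon change-point test of Dehling et al.\ (2013) and the rank tests of Betken and Wendler (2022). Tewes (2015) extended it to triangular arrays in order to find the local power of Kolmogorov--Smirnov and Cram\'er--von Mises tests.

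Each statistic calls for the principle over its own class of functions $\F$, that is, for the process
\begin{equation}\label{emp}
\sum_{i=1}^{\lfloor nt\rfloor}\big(f(X_i)-Ef(X_i)\big),\qquad t\in[0,1],\ f\in\F .
\end{equation}
Arcones (1994) and Buchsteiner (2018) give sufficient conditions of entropy type for Gaussian vectors, and D\"uker et al.\ (2026) treat Hilbert space norms. In the short-range dependent regime, Cs\"org\H{o} and Mielniczuk (1996) consider half-lines and Ben Hariz (2005) uses bracketing. For $\beta$-mixing data Deb and Mukherjee (2024) derive upper bounds which show that, for rich classes, complexity can outweigh dependence. To our knowledge it has not been known which classes actually satisfy the reduction principle.

We answer this question. Let $\xi_1,\xi_2,\dots$ be independent with the law of $X_0$, and put
\begin{equation}\label{Rn}
R_n(\F)=E\sup_{f\in\F}\Big|\sum_{i=1}^n\big(f(\xi_i)-Ef(\xi_i)\big)\Big| .
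\end{equation}
If $d_n$ is the long-memory normalization, then in both standard models, under the assumptions of Section 2,
\[
\text{the uniform reduction principle holds for }\F\quad\Longleftrightarrow\quad R_n(\F)=o(d_n).
\]
Thus dependence and complexity separate completely. Every upper or lower bound on \eqref{Rn} from the theory of independent observations becomes a statement about long memory. For Gaussian sequences we also prove a non-asymptotic version, and we characterize the classes for which the remainder of the Hermite expansion has a Gaussian limit.

The proofs use no chaining over $\F$. As in Wu (2003), we split \eqref{emp} into a martingale and a smooth part. (For a single function of a Gaussian sequence, a decomposition based on prediction theory is used by Mansanarez et al., 2026.) We embed the martingale in a Poisson process by the soft local time construction of Popov and Teixeira (2015), which de Bernardini et al.\ (2018) used to compare Markov chains with independent sequences. Jensen's inequality then compares the martingale with an independent sample in both directions. A Gaussian sequence may be perfectly predictable, so that it has no martingale part. We overcome this with the paving theorem of Marcus et al.\ (2015), which splits the sample into boundedly many subsamples that each contain white noise.

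Section 2 states the results and gives examples. Section 3 contains the proofs.

\section{Main results}

By a \emph{class} we mean a countable set $\F$ of measurable functions such that
\[
\sigma(\F)^2=\sup_{f\in\F}\Var f(X_0)<\infty
\]
and the envelope $F=\sup_{f\in\F}|f-Ef(X_0)|$ satisfies $EF(X_0)<\infty$. Countability only serves to make suprema measurable. We write $\|\cdot\|_\F$ for the supremum over $\F$ and $\|\cdot\|_t$ for $L^t$-norms. Weak convergence in $\ell^\infty([0,1]\times\F)$ is understood as in van der Vaart and Wellner (1996).

\subsection{Comparison with an independent sample}

Let $\{X_i\}_{i\in\mathbb Z}$ be a stationary Gaussian sequence in $\R^\nu$ with marginal law $\gamma=N(0,\Id)$. Let $r(k)$ be the operator norm of $EX_0X_k^\top$. Denote by $h_\alpha$, $\alpha\in\mathbb N_0^\nu$, the orthonormal Hermite polynomials, and let $c_\alpha(f)=\int fh_\alpha\,d\gamma$. For an integer $p\ge0$ put
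\[
f_{\le p}=\sum_{|\alpha|\le p}c_\alpha(f)h_\alpha,\qquad f_{>p}=f-f_{\le p},\qquad S_k(f)=\sum_{i=1}^kf_{>p}(X_i).
\]
So $S_k$ is the remainder of the empirical process after the Hermite terms up to order $p$ are removed. Finally, let $\{V_i\}$ be a stationary Gaussian sequence whose spectral measure is the absolutely continuous part of that of $\{X_i\}$.

\medskip\noindent\textbf{Assumption A:}
\begin{enumerate}
\item[A1.] $K=\sum_{k\in\mathbb Z}r(k)^{p+1}<\infty$.
\item[A2.] The covariance matrix of $V_0$ is nonsingular.
\item[A3.] The covariance matrix of the vector $(V_0,V_k)$ is nonsingular for every $k\ne0$.
\end{enumerate}

\begin{The}\label{T1}
Let A1 and A2 hold. There is a constant $C$, depending only on $p$ and the law of $\{X_i\}$, such that for all $n$ and all classes $\F$
\begin{equation}\label{upper}
E\max_{k\le n}\|S_k\|_\F\le C\big(R_n(\F)+\sigma(\F)\sqrt n\big).
\end{equation}
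If A3 holds as well, then also
\begin{equation}\label{lower}
R_n(\F)\le C\big(E\|S_n\|_\F+\sigma(\F)\sqrt n\big).
\end{equation}
\end{The}

\begin{Bem}
(i) A1 holds for some $p$ whenever the correlations decay polynomially, however slowly.

(ii) For $\nu=1$, both A2 and A3 say that the spectral measure is not purely singular. This is automatic if $\sum r(k)^2<\infty$. The spectral density may be unbounded and may vanish on a set of positive measure.

(iii) For $\nu>1$, A3 excludes telescoping sums. Let $X_i=(\zeta_i,\zeta_{i+1})$ with independent $\zeta_i$, and let $f(x)=1_A(x_1)-1_A(x_2)$, where $A$ ranges over finite unions of rational intervals. Then $R_n(\F)=n$, whereas $\|S_n\|_\F\le1$ for $p=0$.
\end{Bem}

\subsection{Limit theorems for subordinated Gaussian processes}

Now let $\nu=1$ and
\begin{equation}\label{lrd}
\rho(k)=EX_0X_k=k^{-D}L(k),\qquad 0<D<1,
\end{equation}
with $L$ slowly varying. Let $H_q=\sqrt{q!}\,h_q$, $J_q(f)=Ef(X_0)H_q(X_0)$ and $d_{n,q}^2=\Var\sum_{i\le n}H_q(X_i)$. For $qD<1$ the number $d_{n,q}$ is of order $n^{1-qD/2}L^{q/2}(n)$, and $d_{n,q}^{-1}\sum_{i\le nt}H_q(X_i)$ converges weakly to a Hermite process $Z_q(t)$ with continuous paths (Dobrushin and Major, 1979; Taqqu, 1979). The Hermite rank of $\F$ is the least $m\ge1$ such that $J_m(f)\ne0$ for some $f\in\F$. Observations $G(X_i)$ in an arbitrary measurable space are covered by composing the functions with $G$. The classical result is the following.

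\begin{TheA}[Dehling and Taqqu, 1989]
Let \eqref{lrd} hold, let $G\colon\R\to\R$ be measurable, and let $\F=\{1_{\{G(\cdot)\le x\}}\}_x$ have Hermite rank $m<1/D$. Then
\begin{equation}\label{DT}
\frac1{d_{n,m}}\sum_{i=1}^{\lfloor nt\rfloor}\big(f(X_i)-Ef(X_i)\big)\xrightarrow{\ \mathcal D\ }\frac{J_m(f)}{m!}Z_m(t)\quad\text{in }\ell^\infty([0,1]\times\F).
\end{equation}
\end{TheA}

Our main theorem gives the exact range of validity of \eqref{DT}.

\begin{The}\label{T2}
Let \eqref{lrd} hold and let the spectral measure not be purely singular. For a class $\F$ of Hermite rank $m<1/D$ the following are equivalent.
\begin{enumerate}
\item[(a)] $R_n(\F)=o(d_{n,m})$.
\item[(b)] The uniform reduction principle holds, that is,
\[
\max_{k\le n}\sup_{f\in\F}\Big|\sum_{i=1}^k\Big(f(X_i)-Ef(X_i)-\frac{J_m(f)}{m!}H_m(X_i)\Big)\Big|=o_P(d_{n,m}).
\]
\item[(c)] The convergence \eqref{DT} holds.
\end{enumerate}
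\end{The}

The limit in \eqref{DT} is degenerate in $f$. The next theorem describes the non-degenerate part of the empirical process, for any $\nu$. Recall that $\F$ is $\gamma$-Donsker if the empirical process of $\xi_1,\dots,\xi_n$, divided by $\sqrt n$, converges weakly to a tight limit in $\ell^\infty(\F)$.

\begin{The}\label{T3}
Let Assumption A hold and let $\F$ be a class. Then $n^{-1/2}S_{\lfloor nt\rfloor}(f)$ converges weakly to a tight limit in $\ell^\infty([0,1]\times\F)$ if and only if $\F$ is $\gamma$-Donsker. The limit is centered Gaussian with covariance $\min(t,t')\,v(f,f')$, where
\[
v(f,f')=\sum_{k\in\mathbb Z}\Cov\big(f_{>p}(X_0),f'_{>p}(X_k)\big),\qquad f,f'\in\F .
\]
The ``if'' part does not require A3.
\end{The}

\begin{Bem}
(i) Under \eqref{lrd}, take $p=\lfloor1/D\rfloor$. For every Donsker class, the process \eqref{emp} is then the sum of $p$ Hermite terms and an asymptotically Gaussian process of order $\sqrt n$.

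(ii) For a single function, Theorem \ref{T3} is the functional form of the theorem of Breuer and Major (1983). Milesis and Zheng (2026) and Ben Hariz (2026) prove that case, for $\nu=1$, under finite variance and without a spectral condition.

(iii) The equivalence of (a) and (b) extends to $\nu>1$ with the same proof. Assume A2, A3 and $r(k)\le k^{-D}L(k)$, normalize by $n^{1-mD/2}L^{m/2}(n)$, and take $\sum_{|\alpha|=m}c_\alpha(f)h_\alpha$ as the leading term.
\end{Bem}

For $D>1/2$ the spectral condition follows from \eqref{lrd}. For $D<1/2$ it cannot be omitted.

\begin{The}\label{T4}
For every $D\in(0,1/2)$ there are a real stationary Gaussian sequence with $\rho(0)=1$ and $\rho(k)\sim ck^{-D}$, $c>0$, and uniformly bounded classes $\F_1,\F_2$ with the following properties. The class $\F_1$ has Hermite rank $1$ and satisfies (a), but not (b). The class $\F_2$ is $\gamma$-Donsker, but $n^{-1/2}\|S_n\|_{\F_2}$ is unbounded in probability for every $p$.
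\end{The}

We do not claim that the theorems fail for \emph{every} singular spectral measure.

\subsection{Linear processes}

The same criterion holds for long-memory moving averages.

\medskip\noindent\textbf{Assumption B:} $X_i=\sum_{j\ge0}a_j\varepsilon_{i-j}$, where $a_0=1$ and $a_j=j^{-(1+D)/2}L(j)$ for $j\ge1$, with $0<D<1$ and $L>0$ slowly varying. The $\varepsilon_i$ are i.i.d.\ and centered, $E\varepsilon_0^4<\infty$, and they have an absolutely continuous density $g$ with $\int(1+x^2)(g^2+g'^2)\,dx<\infty$.

\medskip
Let $\phi$ be the density of $X_0$, let $J(f)=-\int f\phi'\,dx$, and let $d_n^2=\Var\sum_{i\le n}X_i$. The sequence $d_n$ is regularly varying with index $H=1-D/2$, and $d_n^{-1}\sum_{i\le nt}X_i$ converges weakly to fractional Brownian motion $B_H(t)$ (Davydov, 1970).

\begin{The}\label{T5}
Let Assumption B hold and let $\F$ be a class with $|f|\le1$ for all $f\in\F$.

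(i) We have $R_n(\F)=o(d_n)$ if and only if
\begin{equation}\label{linred}
\max_{k\le n}\sup_{f\in\F}\Big|\sum_{i=1}^k\big(f(X_i)-Ef(X_i)-J(f)X_i\big)\Big|=o_P(d_n).
\end{equation}
In this case the process \eqref{emp}, divided by $d_n$, converges weakly to $J(f)B_H(t)$.

(ii) The sequences $\{X_i\}$ and $\{\xi_i\}$ can be coupled, in a way not depending on $\F$, so that for every $\epsilon\in(0,1)$
\[
E\sup_{f\in\F}\Big|\sum_{i=1}^nf(X_i)-\sum_{i=1}^nf(\xi_i)-J(f)\sum_{i=1}^nX_i\Big|\le3R_{\lceil\epsilon n\rceil}(\F)+o(d_n).
\]
\end{The}

\begin{Bem}
Part (ii) shows what replaces the reduction principle when it fails. If $R_n(\F)\asymp n^\beta$ with $\beta>0$, the left-hand side is $o(R_n(\F)+d_n)$. The empirical process is then the sum of an i.i.d.\ empirical process and the long-memory term. If $\beta>H$, its supremum at $t=1$, divided by $R_n(\F)$, tends to $1$ in probability, because the i.i.d.\ supremum has variance $O(n)$.
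\end{Bem}

\subsection{Change-point statistics}

We return to the Gaussian sequence of Theorem \ref{T2} and consider the model of Tewes (2015): $Y_{n,i}=G(X_i)$ for $i\le\lfloor n\tau\rfloor$ and $Y_{n,i}=G_n(X_i)$ afterwards, where $\tau\in(0,1)$. Here $G$ and $G_n$ may take values in any measurable space. For a countable, uniformly bounded set $\F$ of functions on that space put
\[
T_n=\frac1{d_{n,m}}\max_{k\le n}\sup_{f\in\F}\Big|\sum_{i=1}^kf(Y_{n,i})-\frac kn\sum_{i=1}^nf(Y_{n,i})\Big|.
\]

\begin{Kor}\label{CP}
Let $\F\circ G$ have Hermite rank $m<1/D$, and let $R_n(\F\circ G)+R_n(\F\circ G_n)=o(d_{n,m})$. Suppose that, uniformly in $f$ and for $1\le q\le m$,
\[
\frac{d_{n,q}}{d_{n,m}}\big(J_q(f\circ G_n)-J_q(f\circ G)\big)\to0,\qquad
\frac n{d_{n,m}}\big(Ef(G(X_0))-Ef(G_n(X_0))\big)\to\mu(f).
\]
Then, with $\psi_\tau(t)=\min(t,\tau)-t\tau$,
\[
T_n\xrightarrow{\ \mathcal D\ }\sup_{t\in[0,1]}\sup_{f\in\F}\Big|\frac{J_m(f\circ G)}{m!}\big(Z_m(t)-tZ_m(1)\big)+\psi_\tau(t)\mu(f)\Big| .
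\]
\end{Kor}

The condition on $R_n$ involves only the marginal laws before and after the change.

\subsection{Examples}

\begin{Bei}[VC classes and triangular arrays]
For indicators of a family of sets of VC dimension $w\ge1$ one has $R_n\le C\sqrt{wn}$ under every marginal law (van der Vaart and Wellner, 1996, Theorems 2.6.4 and 2.14.1). Hence \eqref{upper} gives $E\max_{k\le n}\|S_k\|_{\F\circ G_n}\le C\sqrt{wn}$ for arbitrary $G_n$, and $w$ may grow with $n$. For half-lines, under A1 and A2, this is a reduction principle for arrays as in Tewes (2015, Theorem 3), with a remainder of the optimal order $\sqrt n$.
\end{Bei}

\begin{Bei}[H\"older classes and the Wasserstein distance]
In the setting of Theorem \ref{T2}, let $\rho(k)\sim ck^{-D}$ and let $G(X_0)$ be uniform on $[0,1]^\ell$. Let $\F$ be a uniformly dense countable subset of the unit ball of the $\beta$-H\"older functions, where $\beta\le1$ and $\beta<\ell/2$. Then $R_n(\F\circ G)\asymp n^{1-\beta/\ell}$ (Dudley, 1969), so the class is not Donsker. If $\F\circ G$ has Hermite rank $m<1/D$, then \eqref{DT} holds if and only if
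\[
\beta/\ell>mD/2 .
\]
For $\beta=1$ and $\ell\ge3$, the process underlying the Wasserstein distance therefore obeys \eqref{DT} exactly in the dimensions $\ell<2/(mD)$.
\end{Bei}

\section{Proofs of the main results}

Constants $c,C>0$ never depend on $n$. In the proof of Theorem \ref{T1} they do not depend on $\F$ either. We omit $\F$ from $\|\cdot\|_\F$, $R_n(\F)$ and $\sigma(\F)$ when no confusion can arise. In both models $\phi$ is the density of $X_0$.

We use the following standard facts. For partial sums $M_k$ of independent centered processes, symmetrization and L\'evy's inequality give
\begin{equation}\label{levy}
E\max_{k\le n}\|M_k\|\le4E\|M_n\| .
\end{equation}
The sequence $R_n$ is nondecreasing and subadditive. For $b_n=E\max_{i\le n}F(\xi_i)$ we have
\begin{equation}\label{bn}
b_n\le8R_n,\qquad b_n\le\int_0^\infty\min\{1,nP(F(\xi_1)>y)\}\,dy\le2b_n .
\end{equation}
For random elements $\eta_i$ of a normed space, splitting $\{1,\dots,k\}$ into dyadic blocks gives
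\begin{equation}\label{dyadic}
\Big\|\max_{k\le2^j}\Big|\sum_{i\le k}\eta_i\Big|\Big\|_t\le\sum_{l=0}^j2^{(j-l)/t}\max_B\Big\|\sum_{i\in B}\eta_i\Big\|_t ,
\end{equation}
where $B$ runs through the dyadic blocks of length $2^l$. In particular, let $\{\eta_i\}$ be stationary and let $\|\sum_{i\le n}\eta_i\|_2=o(d_n)$, with $d_n$ regularly varying of index greater than $1/2$. Then the maximal partial sum is also $o(d_n)$ in $L^2$.

\subsection{Embedding in a Poisson process}

Let $Y_1,Y_2,\dots$ be random vectors in $\R^\nu$. Suppose that $Y_i$ has a conditional Lebesgue density $g_i$, given an initial $\sigma$-field $\A_0$ and $Y_1,\dots,Y_{i-1}$. Let $\Pi$ be a unit rate Poisson process on $\R^\nu\times(0,\infty)$, independent of $\A_0$.

We realize the sequence as follows. Put $\Lambda_0=0$. In step $i$, raise the graph of $\Lambda_{i-1}+tg_i$, starting from $t=0$, until it meets a new point of $\Pi$. Let $e_i$ be the value of $t$ at which this happens, let $Y_i$ be the first coordinate of the point, and put $\Lambda_i=\Lambda_{i-1}+e_ig_i$. Let $\A_i$ be generated by $\A_0$ and $(e_j,Y_j)_{j\le i}$.

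Proposition 4.1 of Popov and Teixeira (2015), applied in each step, gives two facts. Given $\A_{i-1}$, the variables $e_i$ and $Y_i$ are independent, $e_i$ is standard exponential, and $Y_i$ has density $g_i$. Given $\A_i$, the points above the graph of $\Lambda_i$ form a unit rate Poisson process. Hence $\{Y_i\}$ has the required law, and the $e_i$ are i.i.d.\ and independent of $\A_0$ and $\{Y_i\}$.

For a function $u\ge0$ put
\[
\tP[u](f)=\sum_{(x,y)\in\Pi,\ y\le u(x)}f(x)-\int fu\,dx .
\]
Then
\begin{equation}\label{mart}
M_k(f):=\tP[\Lambda_k](f)=\sum_{i=1}^k\Big(f(Y_i)-e_i\int fg_i\,dx\Big)
\end{equation}
is a martingale. The same Poisson process contains an independent sample. If we order its points by $y/\phi(x)$, their first coordinates $\xi_1,\xi_2,\dots$ are i.i.d.\ with density $\phi$, and
\begin{equation}\label{pois}
\tP[t\phi](f)=\sum_{i=1}^{N_t}f(\xi_i)-tEf(\xi_1),
\end{equation}
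where $N_t$ is Poisson with mean $t$ and independent of $\{\xi_i\}$.

\begin{Lem}\label{embed}
Let $|f|\le F$ for all $f\in\F$, and let $EF(Y_i)<\infty$ for $i\le n$. Let $0\le u\le v$ be deterministic functions with $\int(1+F)v\,dx<\infty$, and put
\[
\delta=E\int F\big((u-\Lambda_n)_++(\Lambda_n-v)_+\big)\,dx .
\]
(i) There are a $\sigma$-field $\B$ and a random variable $\Delta\ge0$ with $E\Delta\le2\delta$ such that
\[
\|M_n-\tP[u]\|\le E\big[\|\tP[v]-\tP[u]\|\bigm|\B\big]+\Delta .
\]
(ii) $E\|\tP[u]\|\le E\|M_n\|+2\delta$.
\end{Lem}

\begin{proof}
Given $\A_n$, the points above $\Lambda_n$ form a Poisson process. Hence
\begin{equation}\label{e1}
E\|\tP[\Lambda_n\vee u]-M_n\|\le2E\int F(u-\Lambda_n)_+\,dx .
\end{equation}
Let $Z(\Pi)=\{(x,y):y\le\Lambda_n(x)\}$ be the explored region. If a point $z$ is added to $\Pi$, the construction is unchanged until the rising graph reaches $z$. Therefore $z\in Z(\Pi\cup\{z\})$ if and only if $z\in Z(\Pi)$.

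Mecke's formula (Last and Penrose, 2018, Theorem 4.1) states that $E\sum_{z\in\Pi}w(z,\Pi)=\int Ew(z,\Pi\cup\{z\})\,dz$ for measurable $w\ge0$. Apply it to the restriction of $\Pi$ to a deterministic set $A$, keeping $\A_0$ and the points outside $A$ fixed. For $|h|\le F$ we obtain
\begin{equation}\label{mecke}
E\Big[\sum_{(x,y)\in\Pi\cap A\cap Z(\Pi)}h(x)-\iint_{A\cap Z(\Pi)}h(x)\,dx\,dy\Bigm|\A_0,\ \Pi\setminus A\Big]=0 .
\end{equation}
The choice $A=\{y>v(x)\}$ and $h=F$ gives
\begin{equation}\label{e2}
E\|\tP[\Lambda_n\vee v]-\tP[v]\|\le2E\int F(\Lambda_n-v)_+\,dx .
\end{equation}
Let $\B$ be generated by $\A_n$ and the points on or below the graph of $\Lambda_n\vee u$. Given $\B$, the remaining points form a Poisson process. Thus, for each $f$,
\[
\tP[\Lambda_n\vee u](f)-\tP[u](f)=E\big[\tP[\Lambda_n\vee v](f)-\tP[u](f)\bigm|\B\big].
\]
Together with \eqref{e1} and \eqref{e2} this proves (i).

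Now take $A=\{y>u(x)\}$ and $h=f$ in \eqref{mecke}. This gives $\tP[u](f)=E[\tP[\Lambda_n\vee u](f)\mid\A_0,\Pi\setminus A]$. Jensen's inequality and \eqref{e1} prove (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

In this subsection and the next, all $f\in\F$ are centered, which is no restriction.

We need the paving theorem of Marcus et al.\ (2015, Theorem 6.1). For every $\epsilon>0$ there is a number $Q(\epsilon)$ such that the index set of any Hermitian matrix $A$ with zero diagonal can be partitioned into $Q(\epsilon)$ sets $I$ with $\|A_{I\times I}\|_{op}\le\epsilon\|A\|_{op}$. These bounds persist when the partition is refined. By taking common refinements, the theorem extends to matrices that are not Hermitian, and to any fixed number of matrices at once.

\begin{Lem}\label{pave}
Under A2 there are $Q\in\mathbb N$ and $s\in(0,1)$ such that, for every $n$, the set $\{1,\dots,n\}$ can be partitioned into at most $Q$ sets $I$ with $\Cov((X_i)_{i\in I})\ge s^2\Id$. Under A3 one can also achieve $\Cov((X_i)_{i\in I\cup\{j\}})\ge s^2\Id$ for all these $I$ and all $j$.
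\end{Lem}

\begin{proof}
Set the spectral density of $\{V_i\}$ equal to zero wherever its norm exceeds a large constant, and call the resulting Gaussian sequence $\{V_i'\}$. The covariance matrices of $\{X_i\}$ dominate those of $\{V_i'\}$, so it suffices to treat the latter.

As the truncation level grows, the autocovariances $\Gamma(k)$ of $\{V_i'\}$ converge, uniformly in $k$, to those of $\{V_i\}$. These tend to $0$ as $|k|\to\infty$, by the Riemann--Lebesgue lemma. We can therefore fix the level and $s>0$ such that $\Gamma(0)\ge3s^2\Id$ and, under A3, $\Cov((V_0',V_k'))\ge3s^2\Id$ for all $k\neq0$.

The covariance matrix of $(V_1',\dots,V_n')$ has norm bounded in $n$. Remove its diagonal blocks $\Gamma(0)$, and regard the rest as a $\nu\times\nu$ array of $n\times n$ matrices. Each of these has zero diagonal and bounded norm. Paving them simultaneously gives boundedly many sets $I$ on which the whole array has norm at most $s^2$. Hence $\Cov((V_i')_{i\in I})\ge2s^2\Id$.

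For the second claim, refine the partition by the residue classes modulo an integer $\ell$. Let $j\notin I$, and let $i_0\in I$ be nearest to $j$. All other elements of $I$ have distance at least $\ell/2$ from both $j$ and $i_0$. The diagonal blocks belonging to $\{j,i_0\}$ and to $I\setminus\{i_0\}$ are at least $2s^2\Id$. The block between them has squared Hilbert--Schmidt norm at most $2\sum_{|k|\ge\ell/2}\|\Gamma(k)\|_{HS}^2$. By Parseval's identity this is at most $s^4$ if $\ell$ is large.
\end{proof}

We recall some facts on Wiener chaos (Janson, 1997, Chapters 4 and 5). The $q$th chaos is the $q$th symmetric tensor power of the underlying Gaussian space. Conditional expectation with respect to a Gaussian subspace acts on it as the $q$th tensor power of the orthogonal projection. In particular,
\begin{equation}\label{gebelein}
|Eh(X_i)h'(X_j)|\le r(i-j)^q\|h\|_2\|h'\|_2
\end{equation}
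for $h,h'$ in the span of $\{h_\alpha:|\alpha|=q\}$. Nelson's hypercontractivity theorem gives $\|Y\|_t\le(t-1)^{q/2}\|Y\|_2$ for $Y$ in the $q$th chaos and $t\ge2$. It also gives
\begin{equation}\label{nelson}
P(X_i\in A,\,X_j\in A)\le\gamma(A)^{2/(1+r(i-j))}.
\end{equation}
Put $\kappa=\sqrt{1-s^2}$ and fix $\theta\in(\kappa,1)$.

\begin{Lem}\label{smooth}
Let A1 hold and let $I\subset\{1,\dots,n\}$. Let $\G$ be generated by centered variables that are jointly Gaussian with $(X_i)_{i\in I}$, and let $\Cov(X_i\mid\G)\ge s^2\Id$ for all $i\in I$. Put $Y_i^\alpha=E[h_\alpha(X_i)\mid\G]$. Then $\|Y_i^\alpha\|_2\le\kappa^{|\alpha|}$, and
\begin{equation}\label{s1}
\Big\|\max_{k\le n}\Big|\sum_{i\in I,\,i\le k}Y_i^\alpha\Big|\Big\|_2\le C\theta^{|\alpha|}\sqrt n\qquad\text{for }|\alpha|>p .
\end{equation}
Consequently,
\begin{equation}\label{s2}
E\max_{k\le n}\Big\|\sum_{i\in I,\,i\le k}E[f_{>p}(X_i)\mid\G]\Big\|\le C\sigma\sqrt n .
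\end{equation}
The constants do not depend on $I$ or $\G$.
\end{Lem}

\begin{proof}
Let $U_i=E[X_i\mid\G]$ and $u_{ij}=\|EU_iU_j^\top\|_{op}$. Since $\Cov(U_i)\le\kappa^2\Id$, we have $u_{ij}\le\kappa^2$. With $q=|\alpha|$, the variable $Y_i^\alpha$ lies in the $q$th chaos and $|EY_i^\alpha Y_j^\alpha|\le u_{ij}^q$. This proves the first claim.

Let $B\subset I$ and $q>p$. Jensen's inequality and \eqref{gebelein} give
\begin{equation}\label{s3}
\Big\|\sum_{i\in B}Y_i^\alpha\Big\|_2^2\le K|B| .
\end{equation}
Fix an even $q_0>p$. Let $\alpha$ and $\beta$ be the multi-indices of order $q_0$ concentrated in the coordinates $a$ and $b$. Then $EY_i^\alpha Y_j^\beta=(EU_{i,a}U_{j,b})^{q_0}\ge0$. By \eqref{s3} and the Cauchy--Schwarz inequality, these numbers sum over $i,j\in B$ to at most $K|B|$. Summing over $a$ and $b$ yields $\sum_{i,j\in B}u_{ij}^{q_0}\le C|B|$. For $q\ge q_0$ we have $u_{ij}^q\le\kappa^{2(q-q_0)}u_{ij}^{q_0}$, and for $p<q<q_0$ we use \eqref{s3}. Thus
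\[
\Big\|\sum_{i\in B}Y_i^\alpha\Big\|_2\le C\kappa^{q}|B|^{1/2}\qquad\text{for all }q=|\alpha|>p .
\]
Choose $t>2$ with $\kappa\sqrt{t-1}=\theta$. By hypercontractivity the $L^t$-norm of this sum is at most $C\theta^q|B|^{1/2}$, and \eqref{dyadic} gives \eqref{s1}. Finally, \eqref{s2} follows because $|c_\alpha(f)|\le\sigma$ and $\sum_\alpha\theta^{|\alpha|}<\infty$.
\end{proof}

\begin{Lem}\label{hit}
Under A1, for every $I\subset\{1,\dots,n\}$ and every Borel set $A$,
\[
P(X_i\in A\text{ for some }i\in I)\ge c\,\frac{|I|}n\min\{1,n\gamma(A)\}.
\]
\end{Lem}

\begin{proof}
We may assume $n\ge2$ and, by passing to a subset of $A$, that $\gamma(A)\le1/n$. Let $T=\sum_{i\in I}1_A(X_i)$. By \eqref{nelson},
\[
ET^2\le|I|\gamma(A)\sum_{|k|<n}n^{-(1-r(k))/(1+r(k))}\le ET\sum_{|k|<n}\min\{1,n^{2r(k)-1}\}.
\]
The terms with $r(k)\le1/\log n$ contribute at most $2e^2$ to the last sum. By A1, those with $1/\log n<r(k)\le1/4$ contribute at most $K(\log n)^{p+1}n^{-1/2}$, and there are at most $4^{p+1}K$ other terms. So $ET^2\le C\,ET$, and the claim follows from $(ET)^2\le P(T>0)\,ET^2$.
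\end{proof}

Now fix a set $I$ from Lemma \ref{pave}. We may write
\[
X_i=\kappa W_i+s\zeta_i,\qquad i\in I,
\]
where $W=(W_i)_{i\in I}$ is Gaussian with marginals $\gamma$, and the $\zeta_i$ are i.i.d.\ with law $\gamma$ and independent of $W$. Given $W$, the $X_i$ are independent. By Mehler's formula their conditional densities $g_i$ satisfy
\[
g_i/\phi=\sum_\alpha Y_i^\alpha h_\alpha\ \text{ in }L^2(\gamma),\qquad Y_i^\alpha=E[h_\alpha(X_i)\mid W].
\]
Apply the embedding of Section 3.1 to $(X_i)_{i\in I}$ with $\A_0=\sigma(W)$. Write
\[
M_k^I(f)=\sum_{i\in I,\,i\le k}\big(f(X_i)-e_iE[f(X_i)\mid W]\big),\qquad\sum_{i\in I}e_ig_i=(|I|+\Theta)\phi .
\]
The second identity defines the random function $\Theta$. The next lemma shows that the final graph stays close to $|I|\phi$.

\begin{Lem}\label{excess}
For every $\epsilon>0$ we have $E\int F\,(|\Theta|-\epsilon n)_+\,d\gamma\le C_\epsilon b_n$.
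\end{Lem}

\begin{proof}
Put $w(x)=E(|\Theta(x)|-\epsilon n)_+$. Since $Eg_i(x)=\phi(x)$, we have $w\le2n$. It suffices to show $\int w\,d\gamma\le C_\epsilon$, for then, by \eqref{bn},
\[
\int Fw\,d\gamma=\int_0^\infty\int_{\{F>y\}}w\,d\gamma\,dy\le C_\epsilon\int_0^\infty\min\{1,n\gamma(F>y)\}\,dy\le C_\epsilon b_n .
\]
The Hermite coefficients of $\Theta$ are $\Theta_0=\sum_{i\in I}(e_i-1)$ and
\[
\Theta_\alpha=\sum_{i\in I}Y_i^\alpha+\sum_{i\in I}(e_i-1)Y_i^\alpha,\qquad\alpha\ne0 .
\]
For $|\alpha|>p$, Lemma \ref{smooth} gives $E\Theta_\alpha^2\le C\theta^{2|\alpha|}n$. Hence $E\int\Theta_{>p}^2\,d\gamma\le Cn$.

Put $t=2p+2$. For $1\le|\alpha|\le p$, Jensen's inequality, \eqref{gebelein} and H\"older's inequality give
\[
\Big\|\sum_{i\in I}Y_i^\alpha\Big\|_2^2\le n\sum_{|k|<n}r(k)\le Cn^{2-2/t}.
\]
By hypercontractivity the same bound holds for the $L^t$-norm. The sums involving $e_i-1$ have $L^t$-norm at most $C\sqrt n$, by the Marcinkiewicz--Zygmund inequality applied conditionally on $W$. So $\|\Theta_\alpha\|_t\le Cn^{1-1/t}$ for all $|\alpha|\le p$, and $E\int|\Theta_{\le p}|^t\,d\gamma\le Cn^{t-1}$. It remains to integrate the inequality
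\[
(|\Theta|-\epsilon n)_+\le(\epsilon n/2)^{1-t}|\Theta_{\le p}|^t+(\epsilon n/2)^{-1}\Theta_{>p}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For each set $I$ of the partition, the difference $\sum_{i\in I,\,i\le k}f_{>p}(X_i)-M_k^I(f)$ is the sum over $i\in I$, $i\le k$, of
\[
(e_i-1)E[f(X_i)\mid W]+E[f_{>p}(X_i)\mid W]-\big(f_{\le p}(X_i)-E[f_{\le p}(X_i)\mid W]\big).
\]
The second term is covered by \eqref{s2}. In the first and the third term, expand $f$ in Hermite polynomials. For each $\alpha$ the summands are independent and centered given $W$. By Doob's inequality, their maximal partial sums have $L^2$-norm at most $2\kappa^{|\alpha|}\sqrt n$ and $2\sqrt n$, respectively. The third term involves only finitely many $\alpha$. Since $|c_\alpha(f)|\le\sigma$, we obtain
\begin{equation}\label{rest}
E\max_{k\le n}\Big\|\sum_{i\in I,\,i\le k}f_{>p}(X_i)-M_k^I(f)\Big\|\le C\sigma\sqrt n .
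\end{equation}

\emph{Upper bound.} Lemma \ref{embed}(i) with $u=0$ and $v=2n\phi$, together with Lemma \ref{excess}, gives
\begin{equation}\label{dom}
\|M_n^I\|\le E\big[\|\tP[2n\phi]\|\bigm|\B\big]+\Delta,\qquad E\Delta\le Cb_n .
\end{equation}
By \eqref{pois} and $R_k\le(1+k/n)R_n$ we have $E\|\tP[2n\phi]\|\le3R_n$. So $E\|M_n^I\|\le CR_n$, by \eqref{bn}. Apply \eqref{levy} conditionally on $W$, use \eqref{rest}, and sum over the at most $Q$ sets $I$. This proves \eqref{upper}.

\emph{Lower bound.} Take a partition with the second property in Lemma \ref{pave}, and choose $I$ with $|I|\ge n/Q$. Let $\G=\sigma(X_i:i\in I)$. For $j\notin I$, the matrix $\Cov(X_j\mid\G)$ is a Schur complement of a matrix that is at least $s^2\Id$, so it is at least $s^2\Id$ itself. We have
\[
E[S_n(f)\mid\G]=\sum_{i\in I}f_{>p}(X_i)+\sum_{j\le n,\,j\notin I}E[f_{>p}(X_j)\mid\G].
\]
Jensen's inequality, \eqref{s2} for the complement of $I$, and \eqref{rest} yield
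\begin{equation}\label{l1}
E\|M_n^I\|\le E\|S_n\|+C\sigma\sqrt n .
\end{equation}
Put $t=n/(2Q)$. Subadditivity gives $R_k\ge R_n\min(k,n)/(2n)$. Moreover, $\min(k,n)\ge k-k(k-1)/n$, so $E\min(N_t,n)\ge t/2$. Hence $E\|\tP[t\phi]\|=ER_{N_t}\ge R_n/(8Q)$. Lemma \ref{embed}(ii) with $u=t\phi$ and $v=2n\phi$, and Lemma \ref{excess} with $\epsilon=1/(2Q)$, now give
\begin{equation}\label{l2}
R_n\le C\big(E\|M_n^I\|+b_n\big).
\end{equation}
It remains to bound $b_n$. By Lemma \ref{hit} and \eqref{bn}, $b_n\le CE\max_{i\in I}F(X_i)$. Considering the increments of $M^I$ we see that
\[
F(X_i)\le2\max_{k\le n}\|M_k^I\|+\sigma e_i\sum_\alpha|Y_i^\alpha| .
\]
The last term has $L^2$-norm at most $C\sigma$, so its maximum over $i$ has mean at most $C\sigma\sqrt n$. With \eqref{levy} we get $b_n\le C(E\|M_n^I\|+\sigma\sqrt n)$. Together with \eqref{l1} and \eqref{l2} this proves \eqref{lower}.
\end{proof}

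\subsection{Proof of Theorem \ref{T2}, Theorem \ref{T3} and Corollary \ref{CP}}

For the necessity statements we need a version of \eqref{lower} in probability.

\begin{Lem}\label{prob}
Let Assumption A hold, and let $d_n$ be regularly varying with index $H\in(0,1)$. Let $F\ge0$ satisfy $\max_{i\le n}F(X_i)=o_P(d_n)$. Let $\F_n$ be classes of centered functions, bounded in modulus by $F$, with $\sigma(\F_n)\sqrt n=o(d_n)$. If $\|S_n\|_{\F_n}=o_P(d_n)$, then $R_n(\F_n)=o(d_n)$.
\end{Lem}

\begin{proof}
Lemma \ref{hit} shows that $n\gamma(F>\epsilon d_n)\to0$ for every $\epsilon>0$. Fix $t\in(1,1/H)$. By Potter's bounds,
\[
E\max_{i\le n}F(\xi_i)^t\le(\epsilon d_n)^t+n\sum_{j\ge0}(\epsilon d_{2^{j+1}n})^t\,\gamma(F>\epsilon d_{2^jn})=(\epsilon^t+o(1))\,d_n^t .
\]
So $\|\max_{i\le n}F(\xi_i)\|_t=o(d_n)$, and in particular $b_n=o(d_n)$.

Suppose that $R_n=R_n(\F_n)\ge cd_n$ along a subsequence, and restrict to it. The Hoffmann-J{\o}rgensen inequality (Ledoux and Talagrand, 1991, Theorem 6.20) bounds the $L^t$-norm of $\|\sum_{i\le n}f(\xi_i)\|_{\F_n}$ by $C(R_n+\|\max_{i\le n}F(\xi_i)\|_t)\le CR_n$. By \eqref{pois} and the triangle inequality, $\|\tP[2n\phi]\|_{\F_n}/R_n$ is then bounded in $L^t$.

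By \eqref{rest} and \eqref{dom}, each variable $\|\sum_{i\in I}f_{>p}(X_i)\|_{\F_n}/R_n$ is at most the sum of a term that is bounded in $L^t$ and a term that tends to $0$ in $L^1$. Hence $\|S_n\|_{\F_n}/R_n$ is uniformly integrable. It tends to $0$ in probability, and therefore in mean. This contradicts \eqref{lower}.
\end{proof}

We shall verify the condition on $F$ by means of
\begin{equation}\label{jump}
\max_{i\le n}F(X_i)\le\max_{i\le n}\|S_i-S_{i-1}\|+\sigma\sum_{|\alpha|\le p}\max_{i\le n}|h_\alpha(X_i)| .
\end{equation}
The last term is $o_P(\sqrt n)$, because $h_\alpha(X_0)$ has all moments.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $p\ge m$ with $(p+1)D>1$, so that Assumption A holds. For $q>m$ we have $\Var\sum_{i\le n}h_q(X_i)\le n\sum_{|k|<n}r(k)^{m+1}=o(d_{n,m}^2)$. By \eqref{dyadic},
\begin{equation}\label{middle}
\max_{k\le n}\Big|\sum_{i\le k}h_q(X_i)\Big|=o_P(d_{n,m}),\qquad m<q\le p .
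\end{equation}
The Hermite coefficients are bounded on $\F$. So (b) is equivalent to $\max_{k\le n}\|S_k\|=o_P(d_{n,m})$. Since $\sqrt n=o(d_{n,m})$, \eqref{upper} shows that (a) implies (b). Conversely, (b) implies (a) by \eqref{jump} and Lemma \ref{prob}.

Statement (c) follows from (b), the convergence of the partial sums of $H_m(X_i)$, and the boundedness of $J_m$. Now assume (c), and choose $f_0\in\F$ with $J_m(f_0)\ne0$. The functional
\[
z\mapsto\sup_{t,f}\Big|z(t,f)-\frac{J_m(f)}{J_m(f_0)}z(t,f_0)\Big|
\]
is continuous on $\ell^\infty([0,1]\times\F)$ and vanishes at the limit in \eqref{DT}. Its value at the normalized empirical process therefore tends to $0$ in probability. The class $\{f_0\}$ satisfies (a), hence (b). These two facts give (b) for $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\F_\delta=\{f-f':f,f'\in\F,\ \|f-f'\|_2\le\delta\}$. The class $\F$ is $\gamma$-Donsker if and only if it is totally bounded in $L^2(\gamma)$ and $R_n(\F_{\delta_n})=o(\sqrt n)$ for every sequence $\delta_n\to0$ (van der Vaart and Wellner, 1996, Corollary 2.3.12). By \eqref{gebelein}, $|v(f,f')|\le K\|f\|_2\|f'\|_2$.

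Let $\F$ be Donsker. Replace each $f$ by a nearest point of a finite $\delta$-net in $\F$. Then replace each point of the net by its Hermite expansion up to a large order $q_1$. Apply \eqref{upper} to $\F_\delta$ and to the finite class of truncation errors. It shows that the expected uniform change of $n^{-1/2}S_{\lfloor nt\rfloor}(f)$ is arbitrarily small for large $n$, if first $\delta$ is chosen small and then $q_1$ large.

The approximating process is a continuous linear image of the finitely many processes $n^{-1/2}\sum_{i\le nt}h_\alpha(X_i)$, $p<|\alpha|\le q_1$. For fixed $t$ and $\alpha$ these are asymptotically normal (Breuer and Major, 1983; Arcones, 1994, Theorem 4). Their covariances converge to $\min(t,t')v(h_\alpha,h_\beta)$ by A1. For variables in fixed chaoses this implies joint asymptotic normality (Peccati and Tudor, 2005). The processes are tight, with continuous limits, because by hypercontractivity a sum over a block $B$ has fourth moment at most $C|B|^2$. The uniform approximation transfers asymptotic tightness and finite-dimensional convergence to $n^{-1/2}S_{\lfloor nt\rfloor}(f)$.

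Conversely, suppose that there is a tight limit. By the first part, applied to finite classes, it is Gaussian with the stated covariance. Hence $[0,1]\times\F$ is totally bounded, and the processes are asymptotically equicontinuous, in the $L^2$-semimetric of the limit (van der Vaart and Wellner, 1996, Example 1.5.10). Since $v(f,f)\le K\|f\|_2^2$, it follows that
\[
\max_{i\le n}\|S_i-S_{i-1}\|_\F=o_P(\sqrt n),\qquad\|S_n\|_{\F_{\delta_n}}=o_P(\sqrt n)\quad\text{for all }\delta_n\to0 .
\]
By \eqref{jump} and Lemma \ref{prob}, with the envelope $2F$, we get $R_n(\F_{\delta_n})=o(\sqrt n)$.

It remains to prove total boundedness in $L^2(\gamma)$. By A3, $r(k)<1$ for $k\ne0$. So there is $q_1>p$ with $\sum_{k\ne0}r(k)^{q_1}\le1/2$. The form $v$ is nonnegative, and different chaoses are orthogonal for it. Hence \eqref{gebelein} gives $v(f,f)\ge\|f_{>q_1}\|_2^2/2$ for all $f\in L^2(\gamma)$. Thus $\{f_{>q_1}:f\in\F\}$ is totally bounded. So is $\{f_{\le q_1}:f\in\F\}$, which is a bounded set in a finite-dimensional space.
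\end{proof}

\begin{proof}[Proof of Corollary \ref{CP}]
A centered partial sum of $f(Y_{n,i})$ is a partial sum for the class $\F\circ G$ plus a difference of two partial sums for the class $\F\circ G_n$. By \eqref{upper} and \eqref{middle}, each may be replaced by its Hermite terms of orders $1,\dots,m$, with a uniform error $o_P(d_{n,m})$. For $q\le m$ the maximal partial sum of $H_q(X_i)$ is $O_P(d_{n,q})$. So $J_q(f\circ G_n)$ may be replaced by $J_q(f\circ G)$, which vanishes for $q<m$. Finally, the expectation of the normalized bridge at $k=\lfloor nt\rfloor$ converges uniformly to $\psi_\tau(t)\mu(f)$. The continuous mapping theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\emph{The sequence.} Fix $D<D'<\beta_0/2<\beta/2<1/2$. There is a probability measure $\mu_0$ on a compact set $E_0\subset[1,2]$ with two properties: its Fourier transform is $O(|u|^{-D'})$, and for all $\epsilon\le1$ the set $E_0$ is covered by $C\epsilon^{-\beta_0}$ intervals of length $\epsilon$.

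To obtain it, take the natural measure on a self-similar Cantor set of dimension $D''\in(D',\beta_0/2)$. Its image under a Brownian path almost surely has Fourier transform $O(|u|^{-D''}\sqrt{\log|u|})$ (Kahane, 1985, Chapter 17). The covering bound follows from the H\"older continuity of the path. An affine map moves the support into $[1,2]$.

Put $\chi(u)=\int\cos(\lambda u)\,\mu_0(d\lambda)$ and $t_j=e^{-\sqrt j}$, and define the correlation function
\[
\rho(k)=\sum_{j\ge0}(t_j^D-t_{j+1}^D)\chi(t_jk).
\]
Then $k^D\rho(k)=\int_0^kDu^{D-1}\chi(u_k)\,du$, where $u_k=kt_j$ for $u\in(kt_{j+1},kt_j]$. We have $u_k\ge u$, and $u_k\to u$ as $k\to\infty$ because $t_j/t_{j+1}\to1$. By dominated convergence,
\[
k^D\rho(k)\to D\int_0^\infty u^{D-1}\chi(u)\,du=D\,\Gamma(D)\cos(\pi D/2)\int\lambda^{-D}\mu_0(d\lambda)>0 .
\]

\emph{The sample has few degrees of freedom.} The spectral measure is carried by $\pm\bigcup_jt_jE_0$. For $n\ge2$ this set is covered by $Cn^{\beta_0}\log^2n$ disjoint intervals of length at most $1/n$. In the spectral representation of $X_k$, $k\le n$, replace $e^{ik\lambda}$ on each interval by its Taylor polynomial in $\lambda$ of degree $\lceil\log n\rceil$. The $L^2$-error is at most $1/\lceil\log n\rceil!=O(n^{-10})$.

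Hence, with probability tending to $1$, the vector $(X_1,\dots,X_n)$ has Euclidean norm at most $n$ and lies within $n^{-5}$ of a deterministic subspace of dimension at most $Cn^{\beta_0}\log^3n$. The ball of radius $n$ in this subspace has an $n^{-5}$-net with at most $\exp(Cn^\beta)$ points $z$. Let $\mathcal C_n$ consist of the indicators of the sets
\[
A_z=\bigcup_{i\le n}[z_i-2n^{-5},\,z_i+2n^{-5}].
\]
Then $\gamma(A_z)\le2n^{-4}$, and with probability tending to $1$ some $A_z$ contains all of $X_1,\dots,X_n$.

\emph{The classes.} For $0<a<\beta$ let $\F^a=\bigcup_nn^{-a}\mathcal C_n$, where $n$ runs through the powers of $2$. The Hermite coefficients of the functions in $\mathcal C_n$ are $O(n^{-2})$. So, for every $p$ and along the powers of $2$,
\begin{equation}\label{big}
P\big(\|S_n\|_{\F^a}\ge n^{1-a}/2\big)\to1 .
\end{equation}
On the other hand, Bernstein's inequality and a union bound give $R_l(\mathcal C_n)\le C\min(l,n^\beta)+C\sqrt l/n$ for all $l$. Summing over $n$ we get
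\[
R_l(\F^a)\le C\big(l^{1-a/\beta}+\sqrt l\big).
\]
Let $\F_1$ consist of $1_{(0,\infty)}$ and $\F^a$, where $\beta D/2<a<D/2$. It has rank $1$ and satisfies (a). By \eqref{big} with $p=1$ it violates (b).

Let $\F_2=\F^a$, where $\beta/2<a<\min(\beta,1/2)$. The part of $\F_2$ with $n\le n_0$ is finite. For the remaining part, $\sup_lR_l/\sqrt l\le C\sum_{n>n_0}(n^{\beta/2-a}+n^{-1})$, the sum being over powers of $2$. This tends to $0$ as $n_0\to\infty$, so $\F_2$ is Donsker. Since $1-a>1/2$, \eqref{big} completes the proof. \qed

\subsection{Proof of Theorem \ref{T5}}

Put $U_i=X_i-\varepsilon_i$. Apply the embedding of Section 3.1 to $X_1,X_2,\dots$, with $\A_0=\sigma(\varepsilon_j:j\le0)$ and $g_i=g(\cdot-U_i)$. By \eqref{mart},
\begin{equation}\label{lindec}
\sum_{i\le k}\big(f(X_i)-Ef(X_i)-J(f)X_i\big)=M_k(f)+\int f\sum_{i\le k}\eta_i\,dx,\qquad\eta_i=e_ig_i-\phi+X_i\phi' .
\end{equation}
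We treat the smooth part by the projection method of Ho and Hsing (1996) and Wu (2003).

\begin{Lem}\label{lin}
We have $E\max_{k\le n}\int|\sum_{i\le k}\eta_i|\,dx=o(d_n)$. Moreover, for every $\epsilon>0$,
\[
E\int\big(|\Lambda_n-n\phi|-\epsilon n\phi\big)_+\,dx=o(d_n).
\]
\end{Lem}

\begin{proof}
Let $|\cdot|_*$ be the norm of the Hilbert space $L^2((1+x^2)\,dx)$. Then $\int|u|\,dx\le C|u|_*$ and $|u(\cdot-y)|_*\le C(1+|y|)|u|_*$. Extend $\{e_i\}$ to an i.i.d.\ sequence indexed by $\mathbb Z$. Since $\phi=Eg(\cdot-U_0)$ and $\phi'=Eg'(\cdot-U_0)$, the $\eta_i$ form a stationary, centered, square integrable sequence in this space.

Let $\mathcal E_l=\sigma(\varepsilon_i,e_i:i\le l)$ and $P_l=E[\,\cdot\mid\mathcal E_l]-E[\,\cdot\mid\mathcal E_{l-1}]$. For $j\ge1$ let $\phi_j$ be the density of $\sum_{l<j}a_l\varepsilon_{j-l}$. Let $\varepsilon'$ be an independent copy of $\varepsilon_0$, let $E'$ denote integration over $\varepsilon'$, and put
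\[
y_{j,t}=a_j\big(t\varepsilon_0+(1-t)\varepsilon'\big)+\sum_{l>j}a_l\varepsilon_{j-l}.
\]
Then
\begin{align*}
P_0\eta_j&=E'\big[\phi_j(\cdot-y_{j,1})-\phi_j(\cdot-y_{j,0})+a_j(\varepsilon_0-\varepsilon')\phi'\big]\\
&=a_jE'\Big[(\varepsilon_0-\varepsilon')\int_0^1\big(\phi'-\phi_j'(\cdot-y_{j,t})\big)\,dt\Big].
\end{align*}
The function $\omega(y)=|g'(\cdot-y)-g'|_*$ tends to $0$ as $y\to0$ and grows at most linearly. Since $\phi_j'$ is an average of translates of $g'$, with shifts bounded in $L^1$, we have $|\phi_j'(\cdot-y)-\phi_j'|_*\le C\omega(y)$. Moreover, $\phi'=E\phi_j'(\cdot-y_{j,1})$. Hence
\[
|\phi'-\phi_j'(\cdot-y_{j,t})|_*\le C\big(\omega(y_{j,t})+E\omega(y_{j,1})\big).
\]
We have $\sup_t\|y_{j,t}\|_4\to0$, and therefore $\sup_t\|\omega(y_{j,t})\|_4\to0$. H\"older's inequality gives $\pi_j:=(E|P_0\eta_j|_*^2)^{1/2}=o(a_j)$. By orthogonality of the projections,
\[
E\Big|\sum_{i\le n}\eta_i\Big|_*^2\le\sum_{l\le n}\Big(\sum_{i=\max(l,1)}^n\pi_{i-l}\Big)^2=o(d_n^2).
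\]
Indeed, the same expression with $a_j$ in place of $\pi_j$ equals $d_n^2/E\varepsilon_0^2$, and any finite set of lags contributes only $O(n)$. The first claim now follows from \eqref{dyadic}.

Let $\Sigma_n=\sum_{i\le n}X_i$, so that $\Lambda_n-n\phi=\sum_{i\le n}\eta_i-\Sigma_n\phi'$. The integral in the second claim is at most
\[
\int\Big|\sum_{i\le n}\eta_i\Big|\,dx+|\Sigma_n|\,w(|\Sigma_n|/n),\qquad w(t)=\int|\phi'|\,1_{\{t|\phi'|>\epsilon\phi\}}\,dx .
\]
The function $w$ is bounded. It tends to $0$ as $t\to0$, because $\phi'=0$ almost everywhere on $\{\phi=0\}$. Since $\Sigma_n/n\to0$ in probability, the Cauchy--Schwarz inequality shows that the last term has mean $o(d_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We use Lemma \ref{embed} with $F=1$. By Lemma \ref{lin}, $\delta=o(d_n)$ whenever $u\le(1-\epsilon)n\phi$ and $v\ge(1+\epsilon)n\phi$ for a fixed $\epsilon>0$. By \eqref{pois},
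\begin{equation}\label{depois}
\Big\|\tP[t\phi](f)-\sum_{i\le\lfloor t\rfloor}\big(f(\xi_i)-Ef(\xi_i)\big)\Big\|\le|N_t-\lfloor t\rfloor|+1 .
\end{equation}
For $t\le2n$ the right-hand side has $L^2$-norm $O(\sqrt n)=o(d_n)$.

(i) By \eqref{lindec} and Lemma \ref{lin}, \eqref{linred} is equivalent to $\max_{k\le n}\|M_k\|=o_P(d_n)$. Lemma \ref{embed}(i) with $u=0$ and $v=2n\phi$ gives
\[
\|M_n\|\le E\big[\|\tP[2n\phi]\|\bigm|\B\big]+\Delta,\qquad E\Delta=o(d_n).
\]
The supremum of the empirical process of $\xi_1,\dots,\xi_{2n}$ has variance $O(n)$, by the Efron--Stein inequality. So by \eqref{depois} the first term on the right has $L^2$-norm at most $2R_n+C\sqrt n$. If $R_n=o(d_n)$, then $E\|M_n\|=o(d_n)$, and Doob's inequality for the submartingale $\|M_k\|$ gives \eqref{linred}. The weak convergence follows because $J$ is bounded.

Conversely, assume \eqref{linred}, and suppose that $R_n\ge cd_n$ along a subsequence. Along it, $\|M_n\|/R_n$ is uniformly integrable by the last display, and it tends to $0$ in probability. Hence $E\|M_n\|=o(R_n)$. But Lemma \ref{embed}(ii) with $u=n\phi/2$ and $v=2n\phi$, together with \eqref{depois}, gives
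\[
R_n\le2R_{\lfloor n/2\rfloor}+2\le2E\|M_n\|+o(d_n),
\]
which is a contradiction.

(ii) Let $\{\xi_i\}$ be the sequence in \eqref{pois}, and take $u=(1-\epsilon)n\phi$ and $v=(1+\epsilon)n\phi$. The process $\tP[v]-\tP[u]$ has the law of $\tP[2\epsilon n\phi]$. So Lemma \ref{embed}(i) and \eqref{depois} give $E\|M_n-\tP[u]\|\le2R_{\lceil\epsilon n\rceil}+o(d_n)$. Again by \eqref{depois},
\[
E\Big\|\tP[u](f)-\sum_{i\le n}\big(f(\xi_i)-Ef(\xi_i)\big)\Big\|\le R_{\lceil\epsilon n\rceil}+o(d_n).
\]
Combining these two bounds with \eqref{lindec} and Lemma \ref{lin} completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Arcones, M.~A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.
\item Ben Hariz, S. (2005). Uniform CLT for empirical process. \emph{Stochastic Process. Appl.} 115, 339--358.
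\item Ben Hariz, S. (2026). A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.
\item Betken, A. and Wendler, M. (2022). Rank-based change-point analysis for long-range dependent time series. \emph{Bernoulli} 28, 2209--2233.
\item Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13, 425--441.
\item Buchsteiner, J. (2018). The function-indexed sequential empirical process under long-range dependence. \emph{Bernoulli} 24. arXiv:1603.06760.
\item Cs\"org\H{o}, S. and Mielniczuk, J. (1996). The empirical process of a short-range dependent stationary sequence under Gaussian subordination. \emph{Probab. Theory Related Fields} 104, 15--25.
\item Davydov, Yu.~A. (1970). The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15, 487--498.
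\item de Bernardini, D.~F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d.\ sequences. \emph{Stochastic Process. Appl.} 128, 3221--3252.
\item Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning -- an empirical process approach. arXiv:2401.08978.
\item Dehling, H., Rooch, A. and Taqqu, M.~S. (2013). Non-parametric change-point tests for long-range dependent data. \emph{Scand. J. Stat.} 40, 153--173.
\item Dehling, H. and Taqqu, M.~S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.
\item Dobrushin, R.~L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.
\item Dudley, R.~M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 40--50.
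\item D\"uker, M.-C., Ruiz-Medina, M.~D. and Zoubouloglou, P. (2026). A Dobrushin--Major--Taqqu theorem for Hilbert space-valued random variables. arXiv:2611.06011.
\item Giraitis, L., Koul, H.~L. and Surgailis, D. (1996). Asymptotic normality of regression estimators with long memory errors. \emph{Statist. Probab. Lett.} 29, 317--335.
\item Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. \emph{Ann. Statist.} 24, 992--1024.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces.} Cambridge University Press.
\item Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, 2nd ed. Cambridge University Press.
\item Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process.} Cambridge University Press.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces.} Springer.
\item Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.
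\item Marcus, A.~W., Spielman, D.~A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 327--350.
\item Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\item Peccati, G. and Tudor, C.~A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, 247--262.
\item Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2545--2593.
\item Taqqu, M.~S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.
\item Tewes, J. (2015). Change-point tests under local alternatives for long-range dependent processes. arXiv:1506.07296.
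\item van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes.} Springer.
\item Wu, W.~B. (2003). Empirical processes of long-memory sequences. \emph{Bernoulli} 9, 809--831.
\end{list}

\end{document}
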